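\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title{Shape reconstruction from plasmonic resonances:\\ how many polarization tensors are needed?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n$ we construct two strictly convex algebraic domains, not M\"obius equivalent, with the same Neumann--Poincar\'e spectrum and the same contracted polarization tensors up to order $n$ at all contrasts. Locally, two orders can suffice. Near almost every quadrature domain of order two, they determine the shape in an infinite-dimensional class of analytic domains, while the spectrum and the first-order tensor stay constant along infinite-dimensional deformations. We also show that every noncircular ellipse has an infinite-dimensional family of isospectral deformations, and we make exact the asymptotic classification of Ammari, Putinar, Ruiz, Yu and Zhang.
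\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification: 35R30, 31A10, 58J53.}

\section{Introduction and main results}

A metallic nanoparticle resonates at frequencies that depend on its shape. We study the inverse problem in two dimensions and in the quasi-static regime, where it is a question about the Neumann--Poincar\'e operator.

Let $\Omega\subset\mathbb R^2=\mathbb C$ be a bounded open set with smooth boundary and outward normal $\nu$. Its Neumann--Poincar\'e operator and single layer potential are
\[
\K^*_\Omega[\varphi](x)=\frac1{2\pi}\int_{\p\Omega}\frac{\langle x-y,\nu_x\rangle}{|x-y|^2}\varphi(y)\,ds(y),\qquad
\mathcal S_\Omega[\varphi](x)=\frac1{2\pi}\int_{\p\Omega}\log|x-y|\,\varphi(y)\,ds(y).
\]
They satisfy the jump relation $\p_\nu\mathcal S_\Omega[\varphi]|_\pm=(\pm\frac12+\K_\Omega^*)[\varphi]$. By the \emph{spectrum of $\Omega$} we mean that of $\K^*_\Omega$ on densities of mean zero, with multiplicities. For harmonic polynomials $H,H'$ put
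\[
M_\Omega(H,H';\lambda)=\int_{\p\Omega}H'\,(\lambda-\K_\Omega^*)^{-1}[\p_\nu H]\,ds .
\]
These are the contracted generalized polarization tensors, and $\lambda$ is the contrast, which varies with the frequency. The \emph{tensors of order at most $n$} are all these functions of $\lambda$ with $\deg H,\deg H'\le n$. The plasmonic resonances are the poles of the first-order tensor, and the residues are their strengths.

Ammari, Putinar, Ruiz, Yu and Zhang \cite{APRYZ} considered the class $\mathcal Q$ of domains bounded by the curves
\begin{equation}\label{Q}
w=\varrho(\zeta+\delta\zeta^{-m}),\quad|\zeta|=1,\qquad \varrho>0,\quad m\ge1,\quad 0<\delta<1/m.
\end{equation}
They showed that, asymptotically as $\delta\to0$, the poles of the first- and second-order tensors give $m$ and $\delta$. They asked for a similar result for all quadrature domains or all algebraic domains. Here a domain is \emph{algebraic} if its boundary lies on a real algebraic curve. A \emph{quadrature domain of order $d$} is a bounded image of the unit disk under a rational function of degree $d$ that is univalent near the closed disk.

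The tensors of all orders determine a domain \cite{AK}, and inversion formulas are given in \cite{CHKL}. The equation of an algebraic boundary can be found from finitely many uncontracted tensors, whose order grows with the degree \cite{APST}. The first-order tensor recognizes ellipses \cite{GH}. The work closest to ours is that of Ammari and Colbrook \cite{AC}. They found two isospectral, strictly convex lemniscates of degree seven that are not M\"obius equivalent. They also recovered domains from eigenvalues within finite-dimensional families near the disk, and they treated single-mode families. Their counterexample is stated for the eigenvalues alone, and each of its isospectral sets consists of two domains. We take the strengths and the higher multipoles into account, and we construct continuous isospectral families. To our knowledge, no such families were known apart from M\"obius images.

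We prove the following.

(i) In the class $\mathcal Q$, the trace of the first-order tensor determines $\varrho$, $m$ and $\delta$ exactly, over the whole range \eqref{Q} (Theorem \ref{thmQ}).

(ii) The question of \cite{APRYZ} has a negative answer at every fixed order. For each $n$ there are two strictly convex algebraic domains, not M\"obius equivalent, with the same spectrum and the same tensors of order at most $n$. There are also two non-similar quadrature domains with the same tensors of order at most $n$ (Theorems \ref{thmL} and \ref{thmQD}).

(iii) Every noncircular ellipse lies on an infinite-dimensional manifold of isospectral, analytic, strictly convex domains, which meets each M\"obius class in at most four points (Theorem \ref{thmE}).

(iv) Near almost every quadrature domain of order two, in a Banach space of analytic perturbations, exactly two orders are needed. The spectrum and the first-order tensor leave infinitely many parameters free, and the tensors of order at most two determine the domain (Theorem \ref{thmT}).

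Section \ref{s2} contains the proofs of (i) and (ii). In section \ref{s3} we diagonalize the Neumann--Poincar\'e operator of conformal images of an ellipse and deduce (iii) and (iv). The invertibility of a linearized operator, needed for (iv), is established in appendix \ref{app}. M\"obius equivalence and similarity always allow reflections.

\section{Plasmonic resonances for algebraic domains}\label{s2}

\subsection{Spectral representation of the polarization tensors}

Let $\Hc(\Omega)$ be the space of complex functions on the Riemann sphere that have finite Dirichlet integral and are harmonic off $\p\Omega$, modulo constants. We identify such a function with its trace in $H^{1/2}(\p\Omega)$. Define the bilinear forms
\[
\E_-(u,v)=\int_\Omega\nabla u\cdot\nabla v,\qquad \E_+(u,v)=\int_{\mathbb C\setminus\Omega}\nabla u\cdot\nabla v,\qquad \E=\E_++\E_- .
\]
The elements of $\Hc(\Omega)$ are the single layer potentials of densities of mean zero. The adjoint $\K$ of $\K_\Omega^*$ acts on $\Hc(\Omega)$, where its spectrum is the spectrum of $\Omega$. The jump relation gives
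\begin{equation}\label{forms}
\E_\pm(u,v)=\E\big((\tfrac12\pm\K)u,v\big),\qquad M_\Omega(H,H';\lambda)=\E_-\big(H,(\lambda-\K)^{-1}H'\big);
\end{equation}
see \cite{KPS} for the first identity. Thus $\K$ is determined by the two forms $\E_\pm$. Pulling back by a rational map multiplies both forms by its degree. In particular, a M\"obius map between two Jordan curves carries $\K$ to $\K$ if it preserves the sides, and to $-\K$ if it exchanges them.

Suppose now that $\Omega$ is a Jordan domain. Then $\K$ has a basis of real eigenfunctions $u_j$, orthonormal for $\E_+$, with eigenvalues $\lambda_j\in(-\frac12,\frac12)$. Expanding $H'=\sum_j(\frac12+\lambda_j)\E(H',u_j)u_j$ in \eqref{forms}, we get
\begin{equation}\label{specM}
M_\Omega(H,H';\lambda)=\sum_j\frac{\frac14-\lambda_j^2}{\lambda-\lambda_j}\,\E(H,u_j)\,\E(H',u_j).
\end{equation}
If $u=\mathrm{const}+\re\sum_{n\ge1}\alpha_nw^{-n}$ near infinity, Green's formula gives, for large $R$,
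\begin{equation}\label{jet}
\E(w^n,u)=\int_{|w|=R}(u\,\p_\nu w^n-w^n\p_\nu u)\,ds=2\pi n\,\alpha_n .
\end{equation}

\subsection{Exact classification in the class $\mathcal Q$}

Let $\Omega$ be bounded by \eqref{Q}, and regard $\zeta$ as a function on $\p\Omega$. If $\mathcal C$ denotes the interior trace of the Cauchy integral, then $(\frac12+\K)u=\frac12(\mathcal Cu+\overline{\mathcal C\bar u})$. For $n\ge1$, the function $\zeta^{-n}$ extends holomorphically outside $\Omega$ and vanishes at infinity, so $\mathcal C\zeta^{-n}=0$. For $1\le n\le m$, the difference $(w/\varrho)^n-\zeta^n$ contains only negative powers of $\zeta$, so $\mathcal C\zeta^n=(w/\varrho)^n$. Hence
\begin{equation}\label{KQ}
2\K\zeta^n=\sum_{k=1}^n\binom nk\delta^k\zeta^{\,n-(m+1)k},\qquad1\le n\le m,
\end{equation}
which is the adjoint form of the formulas in \cite[\S2.3]{APRYZ}.

The trace of the first-order tensor is $M_\Omega(w,\bar w;\lambda)$. By \eqref{specM}, it determines the moments
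\[
\mu_p=\sum_j(2\lambda_j)^{2p}|\E(w,u_j)|^2 .
\]
By \eqref{jet}, $\E(w,u)=2\varrho\,\E_+(\zeta,u)$. Therefore $\mu_p=4\varrho^2\|(2\K)^p\zeta\|^2$, where $\|u\|^2=\E_+(u,\bar u)$. For this norm the powers $\zeta^n$ are orthogonal, and $\|\zeta^n\|^2=2\pi|n|$. We apply \eqref{KQ} with $n=1$, and then its complex conjugate with $n=m$. Writing $x=\mu_1/\mu_0$, we find
\begin{equation}\label{mom}
\mu_0=8\pi\varrho^2,\qquad x=m\delta^2,\qquad
\frac{\mu_2}{\mu_0}=x^2+\sum_{k\ge2}\Big[m^{-k}\binom mk\Big]^2m^{k-1}\big((k-1)m+k\big)\,x^{k+1}.
\end{equation}
For fixed $x>0$, each term of the sum is nondecreasing in $m$, and the term $k=2$ is strictly increasing. So the last equation fixes $m$, and we have proved the following.

\begin{thm}\label{thmQ}
For all $m\ge1$ and $0<\delta<1/m$, the trace of the first-order tensor determines $\varrho$, $m$ and $\delta$ through \eqref{mom}.
\end{thm}

\subsection{Preimages under Chebyshev polynomials}

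Define $C_0=1$ and $C_j(\xi+\xi^{-1})=\xi^j+\xi^{-j}$ for $j\ge1$. Fix $n\ge1$ and put
\[
q=n+1,\qquad N=2q,\qquad\eta=e^{i\pi/N}.
\]
The polynomial $C_N$ has $q$ critical points over $-2$, it has $q-1$ over $2$, and it has no others. Let $W$ be a bounded open set whose boundary is smooth and avoids $\pm2$. We shall compare
\[
\Omega_1=\{w:C_N(w)\in W\}\quad\text{and}\quad\Omega_2=\{w:-C_N(w)\in W\}.
\]
We use transplantation, which goes back to \cite{Sunada,BCDS} and was applied to $\K^*$ in \cite{AC}. Our group is dihedral. Its two classes of reflections also underlie the factorization of $C_N(x)+C_N(y)$ in \cite{DLS}; see \cite{Muller} for a related arithmetic construction of infinitely many polynomial pairs.

Let $A=\{\xi:\xi^N+\xi^{-N}\in W\}$ and
\[
J_1(\xi)=\xi+\xi^{-1},\qquad J_2(\xi)=J_1(\eta\xi),\qquad\iota_1(\xi)=1/\xi,\qquad\iota_2(\xi)=1/(\eta^2\xi).
\]
For $s=1,2$ we have $A=J_s^{-1}(\Omega_s)$. Composition with $J_s$ identifies $\Hc(\Omega_s)$ with the $\iota_s$-invariant part of $\Hc(A)$, and it doubles both forms $\E_\pm$.

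Since $A$ is invariant under $\xi\mapsto\eta^2\xi$, we can write
\[
\Hc(A)=\Hc'\oplus\Hc_q,\qquad\Hc'=\bigoplus_{|j|<q}\Hc_j,\qquad\Hc_j=\{u:u(\eta^2\xi)=\eta^{2j}u(\xi)\}.
\]
The forms $\E_\pm$ pair $\Hc_j$ only with $\Hc_{-j}$. Both involutions map $\Hc_j$ onto $\Hc_{-j}$, and $\Hc_{-q}=\Hc_q$. So the operator $\K$ of $\Omega_s$ is the direct sum of a part in $\Hc'$ and a part in $\Hc_q$.

Let $V:\Hc'\to\Hc'$ be multiplication by $\eta^j$ on $\Hc_j$, $|j|<q$. It preserves $\E_\pm$ and commutes with complex conjugation. For $u\in\Hc_j$ we have $u\circ\iota_2=\eta^{-2j}u\circ\iota_1$, and therefore
\[
(Vu)\circ\iota_2=V(u\circ\iota_1),\qquad u\in\Hc'.
\]
Thus $V$ maps the $\iota_1$-invariant part of $\Hc'$ onto the $\iota_2$-invariant part. By \eqref{forms}, it intertwines the two operators $\K$ there. Moreover, on $\p A$ and for $1\le j\le n$,
\[
V(C_j\circ J_1)=V(\xi^j+\xi^{-j})=(\eta\xi)^j+(\eta\xi)^{-j}=C_j\circ J_2 .
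\]
Hence $V(H\circ J_1)=H\circ J_2$ for every harmonic polynomial $H$ of degree at most $n$. By \eqref{forms}, the tensors of order at most $n$ agree.

We turn to $\Hc_q$. Its $\iota_s$-invariant elements are invariant under the group generated by $\iota_s$ and $\xi\mapsto\eta^4\xi$. This is the deck group of the map $y=C_q(J_s(\xi))$, and the rotation $\xi\mapsto\eta^2\xi$ changes the sign of $y$. Since $C_N=C_q^2-2$, these elements correspond to the odd functions in $\Hc(D_s)$, where
\[
D_1=\{y:y^2\in W+2\},\qquad D_2=\{y:-y^2\in W-2\}.
\]
If $W-2$ is a rotation of $W+2$ about the origin, then $D_2$ is a rotation of $D_1$. The parts in $\Hc_q$ then have the same spectrum too. We summarize.

\begin{prop}\label{propC}
The sets $\Omega_1$ and $\Omega_2$ have the same tensors of order at most $n$. If $W-2=e^{i\vartheta}(W+2)$ for some real $\vartheta$, they also have the same spectrum.
\end{prop}

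For example, if $W$ is a small disk centered at $2$, then $\Omega_1$ has $n+2$ components and $\Omega_2$ has $n+1$. So the tensors of order at most $n$ do not even determine the number of particles.

\subsection{Lemniscates with the same spectrum and the same tensors}

Take $W=\{t:|(t-2i)^4-i|<R\}$ with $R$ large. This set is invariant under the quarter turn about $2i$, which means that $W-2=i(W+2)$. We obtain the domains $\Omega_s=\{|P_s|<R\}$, where
\begin{equation}\label{P}
P_1=(C_N-2i)^4-i,\qquad P_2=(C_N+2i)^4-i,\qquad N=2n+2.
\end{equation}

\begin{thm}\label{thmL}
For every $n\ge1$ and all large $R$, the domains $\{|P_1|<R\}$ and $\{|P_2|<R\}$ are analytic and strictly convex. They have the same spectrum and the same tensors of order at most $n$. Their boundaries are not M\"obius equivalent.
\end{thm}

\begin{proof}
After division by $R^{1/(4N)}$, both boundaries tend to the unit circle in $C^2$, by the implicit function theorem. In view of Proposition \ref{propC}, only the last assertion remains.

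Write $P^\#(w)=\overline{P(\bar w)}$. The finite critical values of $P_1$ and $P_2$ are $-i$ and $-64-i$. Those of $P_1^\#$ are $i$ and $-64+i$. In particular, these three polynomials have simple zeros. If the boundaries were equivalent, a holomorphic M\"obius map $\mu$ would take $\{|P|=R\}$ onto $\{|P_2|=R\}$, with $P=P_1$ or $P=P_1^\#$.

As in \cite{AC}, we first show that $\mu$ is affine. The Schwarz function $S$ of $\{|P|=R\}$ is the analytic function equal to $\bar w$ on that curve. It solves $P^\#(S(w))=R^2/P(w)$. The $4N$ solutions of this equation are permuted cyclically around a zero of $P$, so all of them are branches of $S$. They merge into a single value exactly where $R^2/P(w)$ has only one preimage under $P^\#$. As $P^\#$ has more than one finite critical point, this happens exactly at the zeros of $P$, and the value is $\infty$.

The same holds for the Schwarz function $S_2$ of $\{|P_2|=R\}$, and $S_2\circ\mu=\mu^\#\circ S$. Hence $\mu$ fixes $\infty$ and maps the zeros of $P$ onto those of $P_2$. It follows that $P_2\circ\mu=\tau P$ with $|\tau|=1$.

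Comparing critical values excludes $P=P_1^\#$, and gives $\tau=1$ for $P=P_1$. Then $C_N\circ\mu+2i=\epsilon(C_N-2i)$ with $\epsilon^4=1$. Comparing critical values again gives $\epsilon=-1$, so $C_N\circ\mu=-C_N$. This is impossible, because $C_N$ has different numbers of critical points over $2$ and $-2$.
\end{proof}

\subsection{Quadrature domains with the same tensors}

Let $\Gamma$ be a smooth Jordan curve that encloses the closed unit disk and satisfies $\eta^2\Gamma=\Gamma=\overline\Gamma$, where the bar denotes conjugation. The region $A$ between $\Gamma$ and $1/\Gamma$ is invariant under the dihedral group, so Proposition \ref{propC} applies to it. The domain $\Omega_s$ is bounded by $J_s(\Gamma)$.

These two domains are similar only if $\eta\Gamma=\Gamma$. Indeed, the exterior conformal map of $\Gamma$ is $\varrho\zeta+O(\zeta^{1-N})$, and $N\ge4$. So the exterior maps $\Phi_s$ of $\Omega_s$ both have the form $\varrho\zeta+(\varrho\zeta)^{-1}+O(\zeta^{-3})$. Since $\Omega_1$ is symmetric about the real axis, we may assume that the similarity is $w\mapsto\alpha w+w_0$. Then $\alpha\Phi_1(\zeta)+w_0=\Phi_2(e^{it}\zeta)$ for some real $t$, which forces $w_0=0$ and $\alpha=e^{it}=\pm1$. As $\Omega_1=-\Omega_1$, we get $\Omega_1=\Omega_2$, that is, $\eta\Gamma=\Gamma$.

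\begin{thm}\label{thmQD}
\begin{itemize}
\item[(i)] Let $m=2n+1\ge3$, $0<\delta<1/m$, $0<\varepsilon<(1-\delta)^2$ and $\psi_\pm=\zeta\pm\delta\zeta^{-m}$. The two domains with rational exterior maps $\psi_\pm+\varepsilon/\psi_\pm$ are not similar, and they have the same tensors of order at most $n$.
\item[(ii)] For every $n$ there are two non-similar quadrature domains with the same tensors of order at most $n$.
\end{itemize}
\end{thm}

\begin{proof}
For (i), take $\Gamma=\varepsilon^{-1/2}\psi_+(\{|\zeta|=1\})$. Then $\eta\Gamma=\varepsilon^{-1/2}\psi_-(\{|\zeta|=1\})\ne\Gamma$. Now dilate $\Omega_1$ and $\Omega_2$ by $\varepsilon^{1/2}$.

For (ii), let $r$ be large, $Q=r^{-4N}$, $c=r^{-2N-2}$, and
\[
\Theta(x)=\prod_{j\ge0}(1-Q^jx)(1-Q^{j+1}/x),\qquad\psi(\zeta)=\zeta\,\frac{\Theta(c\zeta^N)}{\Theta(c\zeta^{-N})}.
\]
Clearly $\psi(\eta^2\zeta)=\eta^2\psi(\zeta)$ and $\psi(1/\zeta)=1/\psi(\zeta)$. The identity $\Theta(Qx)=-\Theta(x)/x$ gives
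\[
\psi(r^{-4}\zeta)=r^{-4}Qc^{-2}\psi(\zeta)=\psi(\zeta).
\]
For $1/(2r)<|\zeta|<2r$ we have $\log(\psi/\zeta)=O(r^{2-N})$. By Cauchy's estimate, $d\log\psi/d\log\zeta$ is close to $1$ for $1/r\le|\zeta|\le r$. So $\psi$ maps this annulus univalently onto the closure of the region $A$ between the star-shaped curve $\Gamma=\psi(\{|\zeta|=r\})$ and $1/\Gamma$. Along the directions $1$ and $\eta$, the radii of $\Gamma$ are $r(1\pm r^{2-N}+o(r^{2-N}))$. Hence $\eta\Gamma\ne\Gamma$.

By periodicity, $\overline{\psi(\zeta)}=\psi(r^2/\zeta)$ on both circles $|\zeta|=r^{\pm1}$. Thus $\bar\xi$, and with it $\overline{J_s(\xi)}$, extends meromorphically from $\p A$ to $A$. The extension of $\overline{J_s}$ is $\iota_s$-invariant, since its boundary values are. So the Schwarz function $S$ of $\p\Omega_s$ is meromorphic in $\Omega_s$. If $g$ is a Riemann map of $\Omega_s$, then $\overline{S(g(1/\bar\zeta))}$ continues $g$ meromorphically to the sphere. Hence $g$ is rational.
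\end{proof}

As $\varepsilon\to0$, the two domains in (i) tend to congruent copies of a domain of class $\mathcal Q$. Classification by the first two orders thus fails arbitrarily close to every domain of $\mathcal Q$ with odd $m\ge5$.

\section{Plasmonic resonances for conformal images of an ellipse}\label{s3}

\subsection{Explicit computation of the Neumann--Poincar\'e operator}

Fix $0<\delta<1$, and let $E$ be the domain bounded by the ellipse
\[
z=\xi+\xi^{-1},\qquad\xi=\delta^{-1/2}e^{i\theta}.
\]
Every noncircular ellipse is similar to one of these. Let $\ell^\infty_p$ denote the space of sequences with $\sup_kk^p|x_k|<\infty$. Let $X$ be the space of complex sequences $\beta=(\beta_m)_{m\ge2}$ in $\ell_4^\infty$, regarded as a real Banach space. In this section, analytic dependence on $\beta$ means real-analytic dependence, and a dot denotes the differential at $\beta=0$. For small $\beta\in X$ we set
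\begin{equation}\label{f}
f_\beta(z)=z+\sum_{m\ge2}\delta^m\beta_m\big(C_{m+1}(z)-C_{m-1}(z)\big),\qquad D_\beta=f_\beta(E).
\end{equation}
The series converges inside the larger ellipse $|\xi|=1/\delta$. Every function holomorphic near the closure of that larger region is such a series plus a quadratic polynomial, and quadratic polynomials are the infinitesimal M\"obius maps.

The generating function $p_t(z)=\sum_{j\ge0}t^jC_j(z)=(1-t^2)/(1-tz+t^2)$ satisfies
\[
(t^{-1}-t)\,\frac{p_t(z)-p_t(z')}{z-z'}=p_t(z)\,p_t(z').
\]
Comparing powers of $t$ and putting $\beta_0=\beta_1=0$, we get
\begin{equation}\label{dd}
\frac{f_\beta(z)-f_\beta(z')}{z-z'}=1+\sum_{j,k\ge0}\delta^{j+k}\beta_{j+k}\,C_j(z)C_k(z').
\end{equation}
For small $\beta$, the map $f_\beta$ is therefore univalent near $\overline E$. It is $C^2$-close to the identity there, so $D_\beta$ is analytic and strictly convex.

The series $\sum a_{jk}C_j(z)C_k(z')$ with $\sup\delta^{-j-k}(1+j+k)^4|a_{jk}|<\infty$ form a Banach algebra. To see this, write them as Laurent series in $\xi,\xi'$. On $\mathbb Z^2$, the weight $\delta^{-|j|-|k|}$ is submultiplicative, and the convolution of $(1+|j|+|k|)^{-4}$ with itself is bounded by a multiple of that function. Consequently
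\begin{equation}\label{g}
\log\frac{f_\beta(z)-f_\beta(z')}{z-z'}=\sum_{j,k\ge0}g_{jk}C_j(z)C_k(z'),\qquad\dot g_{jk}=\delta^{j+k}\beta_{j+k},
\end{equation}
is an analytic function of $\beta$ with values in this algebra.

The polynomials
\[
e_k=\frac{C_k}{\sqrt\pi\,\gamma_k},\qquad\gamma_k^2=\delta^{-k}n_k,\qquad n_k=k(1-\delta^{2k}),\qquad k\ge1,
\]
form an orthonormal basis of the holomorphic functions on $E$ modulo constants, for the norm $(\int_E|\phi'|^2)^{1/2}$. We represent a real $u\in\Hc(D_\beta)$ by the sequence $x\in\ell^2$ such that $u\circ f_\beta=\re\sum x_ke_k$ in $E$. If $v$ is represented by $x'$, then
\[
\E_-(u,v)=\re\sum_kx_k\bar x_k',\qquad\int_{\p E}C_k\,\p_\nu(u\circ f_\beta)\,ds=\sqrt\pi\,\gamma_k\bar x_k\quad(k\ge1),
\]
and the last integral vanishes for $k=0$. With interior normal derivatives, Green's formula reads $\K u=\frac12u+\mathcal S[\p_\nu u]$. Hence
\[
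\E_-(\K u,v)=\frac12\E_-(u,v)+\frac1{2\pi}\iint\log|w-w'|\,\p_\nu u(w)\,\p_\nu v(w')\,ds(w)\,ds(w').
\]
For $\beta=0$, the factorization $z-z'=(\xi-\xi')(1-1/(\xi\xi'))$ gives the classical eigenfunctions $\re C_k$ and $\im C_k$, with eigenvalues $\delta^k/2$ and $-\delta^k/2$. Both $\E_-$ and the measure $\p_\nu u\,ds$ are conformally invariant. So, after pulling back by $f_\beta$, only the kernel changes, by the real part of \eqref{g}. It follows that $\K$ acts by $x\mapsto\frac12G\bar x$, where $I$ is the identity matrix and
\begin{equation}\label{G}
G_{jk}=\delta^kI_{jk}+\gamma_j\gamma_kg_{jk}=:\delta^{(j+k)/2}(I_{jk}+Z_{jk}),\qquad j,k\ge1.
\end{equation}
This is a form of the Bergman--Schiffer description of $\K$ \cite{BS}. The matrix $Z$ vanishes at $\beta=0$. Since $n_k\le k$, it is an analytic function of $\beta$ with values in the Banach space
\[
\mathcal M=\Big\{(Z_{jk}):\sup_{j,k}\,(j+k)^3|Z_{jk}|<\infty\Big\}.
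\]

\subsection{Spectral decomposition}

The spectral gaps of $E$ shrink exponentially, so we rescale the eigenvalue equations and solve them all at once. We seek solutions of $G\bar x^{(k)}=\delta^k(1+\sigma_k)x^{(k)}$ of the form
\begin{equation}\label{x}
x_j^{(k)}=I_{jk}+\delta^{|j-k|/2}y_{jk},\qquad y\in\mathcal M,\quad\re y_{kk}=0,
\end{equation}
with a real sequence $\sigma\in\ell_3^\infty$. After division by $\delta^{(j+k)/2}$, the equations become
\begin{equation}\label{sys}
\sigma_kI_{jk}+(1+\sigma_k)\delta^{(k-j)_+}y_{jk}-\delta^{(j-k)_+}\bar y_{jk}=Z_{jk}+\sum_{l\ge1}\delta^{(l-k)_+}Z_{jl}\,\bar y_{lk},
\end{equation}
where $t_+=\max(t,0)$. We have $\sum_l(j+l)^{-3}(l+k)^{-3}\le C(j+k)^{-3}$. So both sides of \eqref{sys} are continuous polynomial maps of $(\sigma,y,Z)$ into $\mathcal M$.

At the origin, the differential in $(\sigma,y)$ acts entry by entry. On the diagonal it is $(\sigma_k,y_{kk})\mapsto\sigma_k+2y_{kk}$, an isomorphism of $\mathbb R\times i\mathbb R$ onto $\mathbb C$. Off the diagonal it is $y\mapsto\delta^{(k-j)_+}y-\delta^{(j-k)_+}\bar y$, whose inverse has norm at most $1/(1-\delta)$. By the implicit function theorem, \eqref{sys} has a solution $(\sigma,y)$ that is analytic in $\beta$ and vanishes at $\beta=0$. Its differential is given by
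\begin{equation}\label{lin}
\dot\sigma_k=n_k\re\beta_{2k},\qquad
\dot x_j^{(k)}=\gamma_j\gamma_k\delta^{j+k}\Big(\frac{\re\beta_{j+k}}{\delta^k-\delta^j}+i\,\frac{\im\beta_{j+k}}{\delta^k+\delta^j}\Big),
\end{equation}
where the first fraction is omitted for $j=k$.

The matrix $(x_j^{(k)})$ is close to $I$ in Hilbert--Schmidt norm, so it is invertible on $\ell^2$. Thus the $x^{(k)}$ and $ix^{(k)}$ form a complete system of eigenvectors of $x\mapsto\frac12G\bar x$ over $\mathbb R$. For small $\beta$ their eigenvalues are distinct, so they are orthogonal. Setting $\phi_k=\|x^{(k)}\|^{-1}\sum_jx_j^{(k)}e_j$, we obtain the following.

\begin{prop}\label{propS}
For small $\beta$, the spectrum of $D_\beta$ consists of the simple eigenvalues
\[
\pm\lambda_k=\pm\tfrac12\delta^k(1+\sigma_k),\qquad\lambda_1>\lambda_2>\dots>0,
\]
and their limit $0$, which is not an eigenvalue. The eigenfunctions, pulled back to $E$, are $\re\phi_k$ and $\re(i\phi_k)$. The $\phi_k$ form an orthonormal basis of the same space as the $e_k$.
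\end{prop}

\subsection{Isospectral deformations of the ellipse}

We first check that different parameters give different shapes.

\begin{lem}\label{lemM}
If $\beta,\tilde\beta$ are small and $\p D_\beta$, $\p D_{\tilde\beta}$ are M\"obius equivalent, then $\tilde\beta$ is one of the four sequences $(\beta_m)$, $((-1)^m\beta_m)$, $(\bar\beta_m)$, $((-1)^m\bar\beta_m)$.
\end{lem}

\begin{proof}
Let $\mu$ be the equivalence. Then $f_{\tilde\beta}^{-1}\circ\mu\circ f_\beta$ is an analytic diffeomorphism $\theta\mapsto h(\theta)$ of $\p E$. By \eqref{x},
\[
\sqrt{\pi k}\,\phi_k=e^{ik\theta}+o(1)\quad\text{uniformly on }\p E\text{ as }k\to\infty,
\]
and the same holds for $\tilde\phi_k$. The eigenvalues are simple. Hence $\re\tilde\phi_k\circ h$ is an affine function of $\re\phi_k$ if $\mu$ preserves the sides, and of $\im\phi_k$ if it exchanges them. After multiplication by $\sqrt{\pi k}$, all these functions have maxima tending to $1$ and minima tending to $-1$. So the slope tends to $1$ in modulus, and the constant term tends to $0$. Squaring gives
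\[
\cos2kh(\theta)\mp\cos2k\theta\longrightarrow0,
\]
with the upper sign if the sides are preserved. For fixed $\theta$ this sequence is almost periodic in $k$, so it vanishes for all $k\in\mathbb Z$. The case $k=0$ shows that the sides are preserved. The case $k=1$ and analyticity show that $h$ is induced by one of the four maps $\tau(z)=\pm z,\pm\bar z$.

Now $\tau\circ f_\beta\circ\tau=f_{\beta^*}$, where $\beta^*$ is one of the four listed sequences, and $f_{\tilde\beta}=(\mu\circ\tau)\circ f_{\beta^*}$ on $\p E$. The map $\mu\circ\tau$ preserves the sides and the boundary orientation, so it is holomorphic. Composition with a holomorphic M\"obius map changes \eqref{g} by a function of $z$ plus a function of $z'$. Hence $g_{jk}(\tilde\beta)=g_{jk}(\beta^*)$ for $j,k\ge1$. The analytic map $\beta\mapsto(\delta^{-m}g_{1,m-1})_{m\ge2}$ of $X$ has the identity as differential at $0$, so it is injective near $0$. Thus $\tilde\beta=\beta^*$.
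\end{proof}

Multiplication by $n_k$ is an isomorphism of $\ell_4^\infty$ onto $\ell_3^\infty$. By \eqref{lin} and the inverse function theorem,
\[
\beta\longmapsto(\sigma_k,\ \im\beta_{2k},\ \beta_{2k+1})_{k\ge1}
\]
is therefore an analytic chart near $0$. Together with Proposition \ref{propS} and Lemma \ref{lemM}, this proves the next theorem.

\begin{thm}\label{thmE}
For every $\delta\in(0,1)$ there are $\varepsilon>0$ and a neighborhood $U$ of $0$ in $X$ with the following property. Let $\sigma$ be any real sequence with $\sup_kk^3|\sigma_k|<\varepsilon$. Then the $\beta\in U$ for which $D_\beta$ has the eigenvalues $\pm\frac12\delta^k(1+\sigma_k)$ form an infinite-dimensional analytic manifold, with coordinates $(\im\beta_{2k},\beta_{2k+1})_{k\ge1}$. These domains are analytic and strictly convex, and at most four of them lie in any one M\"obius class. For $\sigma=0$ the manifold passes through the ellipse $E$.
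\end{thm}

Exactly one point of each manifold has all its coordinates zero, and that domain is symmetric about both axes. Among these symmetric domains, the spectrum alone determines the shape.

\subsection{The polarization tensors near a quadrature domain}

Fix $z_0\in E$. Let $F_\beta$ be the composition of $f_\beta$ with the M\"obius map for which
\[
F_\beta(z)=(z-z_0)^{-1}+O(z-z_0),
\]
and let $\Omega_\beta$ be the bounded domain whose exterior is $F_\beta(E)$. Then $\Omega_0$ is a quadrature domain of order two. Every such domain is similar to one of these. Indeed, a M\"obius change of variable takes the unit disk to some $\{|\xi|>\delta^{-1/2}\}$ and the two critical points of the rational map to $\pm1$. The map is then a M\"obius function of $\xi+\xi^{-1}$. We discard the segment $z_0\in[-2,2]$ and write $z_0=a+a^{-1}$, with $(\delta,a)$ in the connected open set
\[
\mathcal P=\{(\delta,a)\in(0,1)\times\mathbb C:1<|a|<\delta^{-1/2}\}.
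\]

Consider $\Omega=\kappa\Omega_\beta+w_0$, with $\kappa\ne0$ and $w_0$ complex. It is the M\"obius image of the exterior of $D_\beta$. So $\re\phi_k$ and $\re(i\phi_k)$ become its eigenfunctions, orthonormal for $\E_+$, with eigenvalues $-\lambda_k$ and $\lambda_k$. Near $w=\infty$ we have $z-z_0=\kappa(w^{-1}+w_0w^{-2})+O(w^{-3})$. Hence $\phi_k=\sum_{n\ge0}\alpha_{kn}w^{-n}$, where
\begin{equation}\label{alpha}
\alpha_{k1}=\kappa\,\phi_k'(z_0),\qquad\alpha_{k2}=w_0\alpha_{k1}+\tfrac12\kappa^2\phi_k''(z_0).
\end{equation}
Formulas \eqref{specM} and \eqref{jet} give
\begin{equation}\label{MM}
\begin{aligned}
M_\Omega(w^m,w^n;\lambda)&=4\pi^2mn\sum_k(\tfrac14-\lambda_k^2)\,\alpha_{km}\alpha_{kn}\Big(\frac1{\lambda+\lambda_k}-\frac1{\lambda-\lambda_k}\Big),\\
M_\Omega(w^m,\bar w^n;\lambda)&=4\pi^2mn\sum_k(\tfrac14-\lambda_k^2)\,\alpha_{km}\bar\alpha_{kn}\Big(\frac1{\lambda+\lambda_k}+\frac1{\lambda-\lambda_k}\Big).
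\end{aligned}
\end{equation}

We measure the strengths by the sequences
\[
c_k=\log\frac{\phi_k'(z_0)}{e_k'(z_0)},\qquad d_k=a\frac{\p c_k}{\p a}=(a-a^{-1})\Big(\frac{\phi_k''}{\phi_k'}-\frac{C_k''}{C_k'}\Big)(z_0).
\]
Since $C_k'(z_0)=k(a^k-a^{-k})/(a-a^{-1})$, we have, locally uniformly in $a$,
\[
\delta^{|j-k|/2}\,\Big|\frac{e_j'(z_0)}{e_k'(z_0)}\Big|\le C(1+|j-k|)\max(|a|^{-1},\delta|a|)^{|j-k|}.
\]
Also $\|x^{(k)}\|^2=1+\sum_j\delta^{|j-k|}|y_{jk}|^2$, and $\ell_3^\infty$ is a Banach algebra under termwise multiplication. So \eqref{x} shows that $c$ is well defined for small $\beta$, and that it is analytic in $(\beta,a)$ with values in $\ell^\infty_3$. It is holomorphic in $a$, and $d$ is analytic as well. In particular $\alpha_{k1}\ne0$, so every eigenvalue of $\Omega$ is a plasmonic resonance. From \eqref{lin}, with $j=k+l$,
\begin{equation}\label{cdot}
\frac{\dot c_k}{n_k}=\sum_{l>-k}R_{kl}\Big(\frac{\re\beta_{2k+l}}{\delta^{-l}-1}+i\,\frac{\im\beta_{2k+l}}{\delta^{-l}+1}\Big),\qquad
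R_{kl}=\frac{k+l}k\,a^l\,\frac{1-a^{-2(k+l)}}{1-a^{-2k}}.
\end{equation}
The first fraction is omitted for $l=0$. The formula for $\dot d_k$ is the same, with $a\,\p_aR_{kl}$ in place of $R_{kl}$.

Let $X_1\subset X$ be the subspace where all $\beta_{2k}$ vanish, and $X_2$ the subspace where all $\re\beta_{2k}$ vanish. Define the real-linear operators
\begin{align*}
L_1&:X_1\to\ell_4^\infty,&\beta&\mapsto(\dot c_k/n_k)_{k\ge2},\\
L_2&:X_2\to\ell_4^\infty\times\ell_4^\infty,&\beta&\mapsto(\dot c_k/n_k,\ \dot d_k/n_k)_{k\ge1}.
\end{align*}
The next lemma is proved in appendix \ref{app}.

\begin{lem}\label{lemL}
There is a relatively closed set $\Sigma\subset\mathcal P$ of Lebesgue measure zero such that, for $(\delta,a)\notin\Sigma$, the operator $L_1$ is an isomorphism and $L_2$ is bounded below.
\end{lem}

\subsection{Reconstruction of the shape}

By \eqref{g}, the linearized problem has a Hankel structure. As in the inverse spectral theory of Hankel operators of G\'erard and Grellier \cite{GG}, which suggested the count, there are four real unknowns for each $\lambda_k$. The first-order tensor supplies only three real numbers, namely $\lambda_k$ and the complex number $\alpha_{k1}^2$. The following theorem makes this precise.

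\begin{thm}\label{thmT}
Let $(\delta,a)\in\mathcal P\setminus\Sigma$. There is a neighborhood $U$ of $0$ in $X$ with the following properties.
\begin{itemize}
\item[(i)] For each $\beta\in U$, the $\tilde\beta\in U$ such that $\Omega_{\tilde\beta}$ has the same spectrum and the same first-order tensor as $\Omega_\beta$ form an infinite-dimensional analytic manifold, with coordinates $(\im\tilde\beta_{2k})_{k\ge2}$. At most four of these domains lie in any one M\"obius class.
\item[(ii)] The tensors of order at most two of $\kappa\Omega_\beta+w_0$ determine $\kappa\neq0$, $w_0$ and $\beta\in U$. They determine the sequences $\sigma,c,d$, and for $\beta,\tilde\beta\in U$,
\begin{equation}\label{lip}
\|\beta-\tilde\beta\|_X\le C\sup_kk^3\big(|\sigma_k-\tilde\sigma_k|+|c_k-\tilde c_k|+|d_k-\tilde d_k|\big).
\end{equation}
\end{itemize}
\end{thm}

\begin{proof}
(i) By \eqref{MM}, knowing the first-order tensor of $\Omega_\beta$ is equivalent to knowing all $\lambda_k$ and $\alpha_{k1}^2$. Since $c$ is small, this is equivalent to knowing $\sigma$ and $c$. Both $(\phi_k)$ and $(e_k)$ are orthonormal bases, and $\phi\mapsto\phi'(z_0)$ is a bounded functional. So Parseval's identity gives
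\[
\sum_k|e_k'(z_0)|^2e^{2\re c_k}=\sum_k|e_k'(z_0)|^2 .
\]
Thus $\re c_1$ is determined by $(c_k)_{k\ge2}$. It remains to show that
\[
\beta\longmapsto\big(\sigma,\ (\im\beta_{2k})_{k\ge2},\ (c_k)_{k\ge2},\ \im c_1\big)
\]
is a chart near $0$. Split $\beta$ into the blocks $(\re\beta_{2k})_{k\ge1}$, $(\im\beta_{2k})_{k\ge2}$, $(\beta_{2k-1})_{k\ge2}$ and $\im\beta_2$. In \eqref{cdot}, $\beta_2$ occurs only for $k=1$. So the differential is block triangular. Its diagonal blocks are multiplication by $n_k$, the identity, $L_1$ followed by multiplication by $n_k$, and the number $n_1/2$. All of them are isomorphisms, and the inverse function theorem applies. The last assertion follows from Lemma \ref{lemM}.

(ii) By \eqref{MM} and \eqref{alpha}, the poles and residues give $\lambda_k$, $\alpha_{k1}^2$ and
\[
\frac{\alpha_{k2}}{\alpha_{k1}}=w_0+\frac\kappa2\Big(\frac{C_k''(z_0)}{C_k'(z_0)}+\frac{d_k}{a-a^{-1}}\Big).
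\]
As $k\to\infty$, we have $d_k\to0$, while the known quantity $C_k''(z_0)/C_k'(z_0)$ is asymptotic to $k/(a-a^{-1})$. So we recover $\kappa$, then $w_0$, and then $\sigma$, $c$ and $d$. By \eqref{lin} and the lower bound for $L_2$, the differential of $\beta\mapsto(\sigma,c,d)$ at $0$ is bounded below. On a small ball the map differs from this differential by a map with an arbitrarily small Lipschitz constant. This gives \eqref{lip}, and hence uniqueness.
\end{proof}

\section{Concluding remarks}

One order of polarization tensors classifies the domains of class $\mathcal Q$. Exactly two are needed for small perturbations \eqref{f} of a generic quadrature domain of order two. No fixed number suffices for all algebraic domains or all quadrature domains.

Several questions remain open. We do not know whether the exceptional set $\Sigma$ is empty. The deformations of section \ref{s3} have analytic boundaries, and we do not know whether such deformations exist among algebraic domains of bounded degree. The pairs of Theorem \ref{thmQD} share their plasmonic resonances, but we do not claim that their full spectra agree. For $n\ge2$, our examples with equal tensors of order at most $n$ come only in pairs.

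\appendix

\section{Invertibility of the linearized problem}\label{app}

We prove Lemma \ref{lemL} in four steps.

\medskip\noindent\emph{Step 1: a parameter at which the lemma holds.}
The coefficients in \eqref{cdot}, and those for $\dot d_k$, are holomorphic in complex $(\delta,a)$ for $|a|>1$ and $|\delta a|<1$, including $\delta=0$. They are bounded there by $C\vartheta^{|l|}$, with $C$ and $\vartheta<1$ locally uniform and independent of $k$. So $L_1$ and $L_2$ depend real-analytically on $(\delta,a)$ in operator norm, up to and including $\delta=0$. At $\delta=0$,
\[
\frac{\dot c_k}{n_k}=\frac i2\im\beta_{2k}-\sum_{-k<l<0}R_{kl}\,\bar\beta_{2k+l}.
\]
Let $a\to\infty$. Up to operators of norm $O(1/|a|)$, we have $a\dot c_k/n_k=-\frac{k-1}k\bar\beta_{2k-1}$ on $X_1$. In the same sense, on $X_2$,
\[
\dot c_k/n_k=\tfrac i2\im\beta_{2k},\qquad a\dot d_k/n_k=\tfrac{k-1}k\,\bar\beta_{2k-1}.
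\]
So, for a large fixed $a$ and $\delta=0$, the operator $L_1$ is an isomorphism and $L_2$ is bounded below. By continuity this remains true for small $\delta>0$.

\medskip\noindent\emph{Step 2: reduction to Toeplitz operators.}
Fix $(\delta,a)\in\mathcal P$. For fixed $l$, we have $R_{kl}\to a^l$ and $a\,\p_aR_{kl}\to la^l$ as $k\to\infty$. Replace the coefficients by these limits, and sum over all $l$ with $2k+l\ge2$. Since $k/(2k+l)\le1+|l|$, dominated convergence shows that the weighted norm of the $k$th row of the difference tends to zero. So the difference is compact.

Group the unknowns in blocks $(\re\beta_{2k-1},\im\beta_{2k-1},\im\beta_{2k})$, omitting the last entry for $L_1$. Complexify, and take as outputs $\dot c_k/n_k$, $\dot d_k/n_k$ and their conjugates, omitting $\dot d_k$ for $L_1$. Up to finitely many rows and columns, we obtain block Toeplitz operators $T(s)$ whose symbols $s$ are analytic on the unit circle. For such symbols, $T(s')T(s)-T(s's)$ has entries that decay exponentially in both indices, so it is compact. If $s$ is injective at every point, we may take $s'=(s^*s)^{-1}s^*$. Then $T(s)$ has a left inverse modulo compact operators, and it is Fredholm if $s$ is also square.

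\medskip\noindent\emph{Step 3: the symbols are injective.}
Let $\sn,\cn,\dn$ be the Jacobi functions with nome $\delta$, modulus $\mathsf k\in(0,1)$ and quarter periods $K,K'$. Put $x=\delta^{-1/2}e^{i\pi v/(2K)}$ with $|\im v|<K'$. By their Fourier expansions \cite[\S22.6]{WW}, the series
\[
\sum_{l\text{ odd}}\frac{x^l}{\delta^{-l}-1},\qquad\sum_{l\text{ odd}}\frac{x^l}{\delta^{-l}+1},\qquad\sum_{l\text{ even}}\frac{x^l}{\delta^{-l}+1}\qquad(l\in\mathbb Z)
\]
are nonzero constant multiples of $\sn v$, $\cn v$ and $\dn v$.

To find the symbols, let $t$ be real. Substitute $\re\beta_m=p_1e^{imt}$ and $\im\beta_m=p_2e^{imt}$ for odd $m$, and $\im\beta_m=p_3e^{imt}$ for even $m$. Let $v_1$ and $v_2$ correspond to $x=ae^{it}$ and $x=\bar ae^{it}$. They have the same imaginary part, and it lies in $(0,K')$ because $1<|a|<\delta^{-1/2}$. Up to nonzero factors, the four outputs are
\[
\chi(v_1),\quad\chi(-v_2),\quad\chi'(v_1),\quad\chi'(-v_2),\qquad\chi=b_1\sn+b_2\cn+b_3\dn,
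\]
where each $b_j$ is a fixed nonzero multiple of $p_j$.

For $L_1$ we have $b_3=0$ and only the first two outputs. Their determinant is
\[
\Delta=\sn v_1\cn v_2+\cn v_1\sn v_2 .
\]
With $v_\pm=(v_1\pm v_2)/2$, the addition formulas give
\[
\Delta\,(1-\mathsf k^2\sn^2v_+\sn^2v_-)=2\sn v_+\cn v_+\dn v_- .
\]
The right side is nonzero, since $0<\im v_+<K'$ and $v_-$ is real. Hence $\Delta\ne0$.

For $L_2$, the cross product of $(\sn,\cn,\dn)$ with its derivative is the nonzero vector $((1-\mathsf k^2)\sn,\cn,-\dn)$. So $\chi(v)=\chi'(v)=0$ forces $(b_1,b_2,b_3)$ to be proportional to this vector at $v$. The vectors at $v_1$ and $-v_2$ are independent, because $\Delta\ne0$. Thus the four outputs vanish only for $b=0$.

We conclude that, throughout $\mathcal P$, the operator $L_1$ is Fredholm and $L_2$ has a left inverse modulo compact operators. In particular $L_2$ has closed range. Since $\mathcal P$ is connected, Step 1 shows that $L_1$ has index zero. It remains to prove that both operators are injective off a closed null set.

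\medskip\noindent\emph{Step 4: generic injectivity.}
Let $L$ be $L_1$ or $L_2$, and fix a point of $\mathcal P$. At this point the domain of $L$ splits as $X'\oplus X''$, where $X''$ is finite-dimensional and $L|_{X'}$ has a bounded left inverse. The target then splits as $L(X')\oplus Y''$. At nearby parameters the block $X'\to L(X')$ stays invertible. So $L$ is injective exactly when its Schur complement $X''\to Y''$ is injective.

This complement is analytic in the parameters. It fails to be injective exactly when all its minors of size $\dim X''$, formed with continuous functionals on $Y''$, vanish. Thus the set where $L$ is not injective is locally the common zero set of a family of real-analytic functions. Such a subset of the connected set $\mathcal P$ is closed, and it is either all of $\mathcal P$ or of measure zero. Step 1 excludes the first case. We take $\Sigma$ to be the union of these sets for $L_1$ and $L_2$. \qed

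\end{document}
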